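\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{Monotonicity of the Parisi measure in the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The overlap of two replicas in a mixed $p$-spin glass is described by the
Parisi measure. Auffinger and Chen \cite{AC16} proved that one of its
averages increases under cooling, and expected some stochastic
monotonicity of the whole measure. We show that monotonicity in the
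usual stochastic order is false, for both Ising and spherical spins.
In suitable $2+p$ models without external field, a slight cooling raises
the mass at the origin from nearly zero to nearly one. For spherical
spins we prove that the measure is always monotone in the increasing convex
order. Hence its moment of order $\theta$ is monotone in every spherical
model if and only if $\theta\ge1$. We also prove that the Ising free energy
in an external field is concave in the squared inverse temperature, as
suggested in \cite{AC16} on numerical grounds.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{The overlap under cooling}

Let $\Sigma_N$ be either the cube $\{-1,1\}^N$ (the Ising model) or the
sphere of radius $\sqrt N$ in $\R^N$ (the spherical model). The overlap of
$\sigma,\tau\in\Sigma_N$ is $R=N^{-1}\sum_i\sigma_i\tau_i$. The mixed
$p$-spin Hamiltonian is the centered Gaussian random field on $\Sigma_N$
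with covariance
\[
 E\,H_N(\sigma)H_N(\tau)=N\xi(R),\qquad
 \xi(t)=\sum_{p\ge2}c_p^2t^p,\qquad 0<\xi(2)<\infty .
\]
At inverse temperature $\beta>0$ and external field $h\ge0$, the Gibbs
weight of $\sigma$ is $\exp\{\beta(H_N(\sigma)+h\sum_i\sigma_i)\}$.
The limiting free energy is the minimum of a functional of probability
measures on $[0,1]$. Its minimizer $\mu_\beta$ is called the Parisi
measure. If $c_p\ne0$ exactly for the even $p$, then $\mu_\beta$ is the
limiting law of $|R|$ for two independent samples from the Gibbs measure,
averaged over the disorder.

Cooling concentrates the Gibbs measure, so it is natural to think that it
increases the overlap. For the Ising model with $h=0$, Auffinger and Chen
\cite{AC16} proved Guerra's conjecture that the limiting free energy is
concave in $\beta^2$. They deduced that $\int\xi\,d\mu_\beta$ is
nondecreasing in $\beta$, and left two questions. First, they expected
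``some kind of stochastic monotonicity'' of $\mu_\beta$, of which their
inequality would be one instance. Second, their simulations indicated that
the concavity persists when $h\ne0$.

Two standard orders give a precise meaning to the first question.
The family $\mu_\beta$ is monotone in the \emph{stochastic order} if
$\int g\,d\mu_\beta$ is nondecreasing in $\beta$ for every nondecreasing
$g$. It is monotone in the \emph{increasing convex order} if this holds
for every nondecreasing convex $g$. In this paper we disprove the former
property for both kinds of spins, and prove the latter for all spherical
models. We also answer the second question affirmatively.
We do not decide whether the increasing convex order holds for all Ising
models, nor whether the stochastic order holds for the particular case
$\xi(t)=t^2/2$, the Sherrington--Kirkpatrick model.

Section \ref{sec:main} defines the two functionals and states the results.
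Section \ref{sec:summary} collects the facts on the variational problems
that we need, and Section \ref{sec:proofs} contains the proofs.

\subsection{The Parisi measure}

We briefly recall earlier work.
For Ising spins, Parisi's variational formula was established by Guerra
\cite{Guerra03}, Talagrand \cite{Talagrand06a} and Panchenko
\cite{Panchenko14}, and the uniqueness of the minimizer by Auffinger and
Chen \cite{AC15b}. The spherical formula is due to Crisanti and Sommers
\cite{CS92}, and was proved by Talagrand \cite{Talagrand06b} and Chen
\cite{Chen13}. Concavity of the pressure jointly in the variances of
Gaussian interactions is the subject of a recent preprint of Pei
\cite{Pei26}. Concavity along the ray $\beta^2\xi$ controls the mean of
$\xi(R)$, but not the means of other functions of $R$, and a deterministic
field is not a Gaussian interaction.

Our counterexamples lie near a point where a continuous and a
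discontinuous phase transition meet. The phase diagram of the spherical
$2+p$ model, which has such a point, was computed in the physics literature
by Crisanti and Leuzzi \cite{CL04}. The spherical half of Theorem
\ref{thm:counter} can be regarded as a rigorous reading of that diagram
along a line of varying temperature. The discontinuous transition of the
pure Ising model with large $p$ was studied by Talagrand
\cite{Talagrand00}. The proof of the convex order rests on the geometric
decay of an orthogonal projection onto piecewise linear functions. In the
unweighted case this decay is classical (Ciesielski \cite{Ciesielski63}).

\section{Main results}
\label{sec:main}

Throughout, $\eta=\beta^2\xi$. For a probability measure $\mu$ on $[0,1]$,
put
\begin{equation}
\label{phi}
 \alpha(t)=\mu([0,t]),\qquad
 \phi(t)=\int_t^1\alpha(s)\,ds=1-t-\int(q-t)_+\,\mu(dq).
\end{equation}
For the Ising model, let $\Phi(t,x)$ solve the Parisi equation
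\begin{equation}
\label{pde}
 \Phi_t+\frac{\eta''(t)}2\bigl(\Phi_{xx}+\alpha(t)\Phi_x^2\bigr)=0,
 \qquad \Phi(1,x)=\log\cosh x .
\end{equation}
Then $\mu_\beta$ is the unique minimizer of
\[
 \mathcal P(\mu,\beta)
 =\log2+\Phi(0,\beta h)-\frac12\int_0^1t\,\eta''(t)\alpha(t)\,dt .
\]
For the spherical model, $\mu_\beta$ is the unique minimizer, among the
measures whose support is contained in $[0,1)$, of
\begin{equation}
\label{CS}
 \mathcal Q(\mu,\beta)
 =\frac{\beta^2}2\int\phi\,d\nu
 +\frac12\int_0^1\Bigl(\frac1{\phi(t)}-\frac1{1-t}\Bigr)dt,
 \qquad \nu(dt)=\xi''(t)\,dt+h^2\delta_0(dt).
\end{equation}

The first theorem says that the stochastic order can fail by the largest
possible amount.

\begin{thm}
\label{thm:counter}
Consider either the Ising or the spherical model, with $h=0$. There is an
even integer $p\ge4$ with the following property. For all small $\eps>0$
there are a covariance $\xi_\eps(t)=a_\eps t^2+b_\eps t^p$, with
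$a_\eps,b_\eps>0$, and an inverse temperature
$1<\beta_\eps=1+O(\eps)$ such that, as $\eps\to0$, the Parisi measures of
$\xi_\eps$ satisfy
\begin{equation}
\label{hot}
 \int\Bigl(\frac q\eps-1\Bigr)^2\mu_1(dq)\to0
\end{equation}
and
\begin{equation}
\label{cold}
 \mu_{\beta_\eps}=(1-w_\eps)\delta_0+w_\eps\delta_{q_\eps},
 \qquad 0<q_\eps<1,\quad 0<w_\eps=O(\eps).
\end{equation}
In particular $\mu_1([0,\eps/2])\to0$, whereas
$\mu_{\beta_\eps}(\{0\})\to1$.
\end{thm}

The second theorem identifies a monotonicity that does hold. We write
$\phi_\beta$ for the function (\ref{phi}) of $\mu_\beta$.

\begin{thm}
\label{thm:convex}
In the spherical model, for every $\xi$, $h$ and $0<\beta_1<\beta_2$,
\begin{equation}
\label{order}
 (\beta_1/\beta_2)^{3/2}\,\phi_{\beta_1}(t)
 \le\phi_{\beta_2}(t)\le\phi_{\beta_1}(t),\qquad 0\le t\le1 .
\end{equation}
Hence $\mu_\beta$ is monotone in the increasing convex order, and
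$\max\supp\,\mu_\beta$ is nondecreasing in $\beta$.
\end{thm}

\begin{cor}
\label{cor:moments}
Let $\theta>0$. The moment $\int q^\theta\mu_\beta(dq)$ is nondecreasing
in $\beta$ in every spherical model if and only if $\theta\ge1$. For each
$\theta<1$ it also fails to be nondecreasing in some Ising model with $h=0$.
\end{cor}

\begin{proof}
For $\theta\ge1$ apply Theorem \ref{thm:convex}. For $\theta<1$, the
moment in Theorem \ref{thm:counter} is $(1+o(1))\eps^\theta$ at $\beta=1$
and $O(\eps)$ at $\beta=\beta_\eps$.
\end{proof}

\begin{rem}
The failure can be seen in finite systems. Fix $\theta<1$ and a small
$\eps$, and add a small multiple of $\sum_{j\ge1}(t/4)^{2j}$ to the Ising
covariance $\xi_\eps$. The functional $\mathcal P$ is jointly continuous in
this multiple and in $\mu$, and its minimizer is unique. So the strict
inequality between the two moments persists. In the perturbed model all
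even moments of $R$ converge to those of the Parisi measure
(\cite{Panchenko08}). Therefore, for all large $N$, the mean of
$|R|^\theta$ is smaller at $\beta_\eps$ than at $\beta=1$.
\end{rem}

The third theorem extends the concavity theorem of \cite{AC16} to a
nonzero field.

\begin{thm}
\label{thm:field}
In the Ising model, for every $\xi$, $h$ and $\mu$, the value
$\Phi(0,\beta h)$ is a concave function of $\beta^2$. Consequently the
limiting free energy $\min_\mu\mathcal P(\mu,\beta)$ is concave in
$\beta^2$.
\end{thm}

We close the section with a numerical illustration of the mechanism behind
Theorem \ref{thm:counter}. Let $h=0$ and
$\chi(\beta)=\beta\phi_\beta(0)$. We shall see that the
stability of the origin requires $\xi''(0)\chi^2\le1$. As long as
$\mu_\beta=\delta_0$ we have $\chi=\beta$, so cooling drives the origin
towards instability. After a discontinuous transition, however, $\chi$ can
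decrease. For the spherical model with $\xi(t)=t^2/2+bt^4$ and
$b\doteq1.051$, an atom is created at $q_1\doteq0.610$ when $\beta=1$.
At this point $d\log\chi/d\log\beta$ jumps from $1$ to about $-0.39$,
and further cooling stabilizes the origin. By (\ref{order}), this
logarithmic derivative lies in $[-1/2,1]$ in every spherical model.

\section{Summary of the variational problems}
\label{sec:summary}

\subsection{Characterization of the minimizer}

For the Ising model write $U=\Phi_x$. This function is odd in $x$, with
$|U|\le1$ and $0\le U_x\le1$. Moreover $\Phi$ is a Lipschitz function of
$\alpha\in L^1[0,1]$, uniformly in $(t,x)$ (\cite{Guerra03},
\cite{AC15b}). With $W$ a standard Brownian motion, let
\begin{equation}
\label{sde}
 dX_t=\eta''(t)\alpha(t)U(t,X_t)\,dt+\sqrt{\eta''(t)}\,dW_t,
 \quad X_0=\beta h,\qquad \Gamma(t)=E\,U(t,X_t)^2 .
\end{equation}
It\^o's formula (\cite{AC15b}, Lemma 2) gives
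\begin{equation}
\label{ito}
 \Gamma'(t)=\eta''(t)\,E\,U_x(t,X_t)^2,\qquad
 \frac d{dt}E\,U_x(t,X_t)=-\alpha(t)\Gamma'(t)\quad\text{a.e.}
\end{equation}
Since $U_x=1-U^2$ at $t=1$, an integration by parts yields
\begin{equation}
\label{sumrule}
 E\,U_x(t,X_t)+\alpha(t)\Gamma(t)=1-\int_{(t,1]}\Gamma\,d\mu .
\end{equation}

When $h=0$, define $f=f_{\eta,\mu}$ by $f(0)=0$ and
\begin{equation}
\label{f}
 f'(t)=\begin{cases}
 \eta''(t)\,(\Gamma(t)-t),\quad 0\le t\le1, & \text{(Ising)},\\[3pt]
 \eta'(t)-\int_0^t\phi(s)^{-2}ds,\quad 0\le t<1, & \text{(spherical)}.
 \end{cases}
\end{equation}
In both cases $f'(0)=0$. The following criterion is in \cite{JT17} and
\cite{Chen17} for the Ising model, and in \cite{Talagrand06b} for the
spherical model.

\begin{prop}
\label{prop:criterion}
Let $h=0$. Then $\mu$ is the Parisi measure if and only if
$f_{\eta,\mu}$ attains its maximum at every point of $\supp\,\mu$.
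\end{prop}

\begin{prop}
\label{prop:origin}
If $h=0$ and $\xi'$ is strictly convex on $[0,1]$, then
$0\in\supp\,\mu_\beta$.
\end{prop}

\begin{proof}
For Ising spins this is proved in \cite{AC15a}. For spherical spins,
suppose that $q=\min\supp\,\mu_\beta>0$. Then $f'(0)=f'(q)=0$. Since $\phi$
is constant on $[0,q]$, the function $f'$ is strictly convex there. Hence
$f(q)<f(0)$, contrary to Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Comparison inequalities}

We use the following form of the maximum principle. Let
$\mathcal M=\partial_t+a(t)\partial_x^2+b(t,x)\partial_x+c(t,x)$ have
bounded coefficients, with $a\ge0$, and let $v$ be odd in $x$ and of at
most linear growth. If, for $x\ge0$, we have $\mathcal Mv\ge0$ on a time
interval and $v\le0$ at its right end, then $v\le0$ for $x\ge0$ on the
whole interval.

\begin{lem}
\label{lem:pde}
Let $\alpha$ be a step function. For $x\ge0$,
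\[
 U_{xx}\le0,\qquad 0\le U\le\tanh x,\qquad
 -xU_x\le\beta\,\partial_\beta U\le0 .
\]
The bounds $0\le U\le\tanh x$ hold for every $\alpha$.
\end{lem}

\begin{proof}
By the Cole--Hopf formula, on each time interval where $\alpha$ is constant,
$U$ is smooth in $(t,x,\beta)$, with derivatives bounded in $(t,x)$. Put
\[
 K=U_{xx}+2\alpha UU_x,\qquad
 \mathcal Mv=v_t+\frac{\eta''}2\bigl(v_{xx}+2\alpha(Uv)_x\bigr).
\]
Equation (\ref{pde}) gives $U_t=-\eta''K/2$. Therefore $\mathcal MK=0$ on
each of these intervals. For $x\ge0$ we have
$K(1-,x)=2(\alpha(1-)-1)\tanh x\sech^2x\le0$. When $t$ decreases through a
jump of $\alpha$, the value of $K$ does not increase, because $UU_x\ge0$.
By the maximum principle and induction, $K\le0$ for $x\ge0$. This gives
$U_{xx}\le0$ and $U_t\ge0$, and hence $U\le\tanh x$.

Next, differentiation of the equation for $U$ shows that
\[
 \mathcal M(\beta\,\partial_\beta U)=-\eta''K,\qquad
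 \mathcal M(xU_x)=\eta''(U_{xx}+\alpha UU_x).
\]
For $x\ge0$ the first expression is nonnegative, and the sum of the two
is $-\eta''\alpha UU_x\le0$. At $t=1$ we have $\partial_\beta U=0$ and
$xU_x\ge0$. The maximum principle gives both bounds on $\partial_\beta U$.

Finally, approximate a general $\alpha$ by step functions. The convex
functions $\Phi(t,\cdot)$ converge, and so do their derivatives.
\end{proof}

\begin{lem}
\label{lem:drift}
Let $dX^{(i)}_t=b_i(t,X^{(i)}_t)\,dt+\sigma(t)\,dW_t$, $i=1,2$, with a
common starting point and bounded $\sigma$. Assume that the $b_i$ are
bounded, odd and Lipschitz in $x$, that $b_2$ has bounded $x$-derivatives
of all orders, and that $b_1\le b_2$ for $x\ge0$. If $g$ is even,
nondecreasing on $[0,\infty)$, and bounded together with all its
derivatives, then $E\,g(X^{(1)}_q)\le E\,g(X^{(2)}_q)$ for all $q$.
\end{lem}

\begin{proof}
Let $G(t,x)=E[g(X^{(2)}_q)\mid X^{(2)}_t=x]$. The function $v=G_x$ is odd
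and solves $v_t+\sigma^2v_{xx}/2+(b_2v)_x=0$. Thus $v\ge0$ for $x\ge0$.
The drift of $G(t,X^{(1)}_t)$ is $(b_1-b_2)G_x\le0$, and the claim follows.
\end{proof}

\subsection{Measures with one or two atoms}
\label{subsec:atoms}

In this subsection $h=0$ and $\eta''(0)>0$, and $z,z'$ are independent
standard normal variables. Let
\[
 \mu(w,q)=(1-w)\delta_0+w\delta_q,\qquad 0<q<1 .
\]
For this measure $\phi(t)=1-t-w(q-t)_+$, which makes (\ref{f}) explicit in
the spherical case. In the Ising case put $m=1-w$, $s=\eta'(q)$,
$r=\eta'(t)$ and $Z(r,x)=E\cosh^m(x+\sqrt{s-r}\,z)$. Up to a function of
$t$, $\Phi$ equals $m^{-1}\log Z(r,x)$ for $t\le q$ and $\log\cosh x$ for
$t\ge q$. By Girsanov's theorem,
\begin{equation}
\label{Gamma2}
 \Gamma(t)=\begin{cases}
 \displaystyle\frac1{m^2Z(0,0)}\,
 E\,\frac{Z_x(r,\sqrt r\,z)^2}{Z(r,\sqrt r\,z)}, & t\le q,\\[12pt]
 \displaystyle 1-\frac{e^{-(r-s)/2}}{Z(0,0)}\,
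 E\,\frac{\cosh^{m-1}(\sqrt s\,z)}{\cosh(\sqrt s\,z+\sqrt{r-s}\,z')},
 & t\ge q.
 \end{cases}
\end{equation}
These formulas also make sense for small negative $w$. They have the
following consequence in both models. If $\eta$ is a polynomial, then
$f'_{\eta,\mu(w,q)}(t)$ is continuous, and on each of the closed regions
$t\le q$ and $t\ge q$ it is smooth jointly in $t,w,q$ and the coefficients
of $\eta$. (An expectation of $g(x+\sqrt r\,z)$, for smooth $g$ whose
derivatives grow at most exponentially, is smooth up to $r=0$.)

Write $f^\circ_\eta=f_{\eta,\delta_0}$, and let
\[
 \rho(s)=e^{-s/2}E\sech(\sqrt s\,z).
\]
For $w=0$, (\ref{Gamma2}) reads $\Gamma(t)=1-\rho(\eta'(t))$. Therefore
\begin{equation}
\label{fcirc}
 f^\circ_\eta(t)=\begin{cases}
 \eta(t)+(1-t)\eta'(t)-\int_0^{\eta'(t)}\rho(s)\,ds & \text{(Ising)},\\[3pt]
 \eta(t)+t+\log(1-t) & \text{(spherical)}.
 \end{cases}
\end{equation}

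\begin{lem}
\label{lem:f}
In both models the following hold.

(i)\ \ $f_{\eta,\mu}\le f^\circ_\eta$ for every $\mu$.

(ii)\ \ If $f'_{\eta,\mu}$ vanishes on $\supp\,\mu$, then
$f''_{\eta,\mu}(0)$ has the sign of $\eta''(0)\phi(0)^2-1$.
\end{lem}

\begin{proof}
In the spherical case both statements follow from (\ref{f}) and
$\phi(t)\le1-t$. In the Ising case we have $U^2\le\tanh^2x$, and
$\alpha U\le\tanh x$ for $x\ge0$, by Lemma \ref{lem:pde}. Lemma
\ref{lem:drift} with $g=\tanh^2$ shows that $\Gamma$ is largest for
$\mu=\delta_0$, which proves (i). In (ii), $\Gamma(q)=q$ on $\supp\,\mu$,
so (\ref{sumrule}) gives $U_x(0,0)=\phi(0)$. By (\ref{ito}),
$\Gamma'(0)=\eta''(0)\phi(0)^2$.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

\subsection{A point where two transitions meet}
\label{subsec:base}

Theorem \ref{thm:counter} is obtained by perturbing the covariance given
by the next proposition.

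\begin{prop}
\label{prop:base}
In each model there are an even $p\ge4$, $b>0$ and $q_1\in(0,1)$ such that
$\eta_0(t)=t^2/2+bt^p$ and $f_0=f^\circ_{\eta_0}$ have the following
properties.

(a)\ \ $f_0\le0$, and the zeros of $f_0$ are exactly $0$ and $q_1$.

(b)\ \ $f_0(t)=-t^3/3+O(t^4)$ as $t\to0$, and $f_0''(q_1)<0$.

(c)\ \ The number
$D=-\partial_wf_{\eta_0,\mu(w,q_1)}(q_1)\big|_{w=0}$ satisfies
\begin{equation}
\label{key}
 0<D<2q_1\eta_0(q_1).
\end{equation}
\end{prop}

\begin{proof}
(i)\ \ The spherical model. Take $p=4$. Then
\[
 f_0(t)=t^4\Bigl(b-\sum_{j\ge3}\frac{t^{j-4}}j\Bigr).
\]
The sum has a positive second derivative on $(0,1)$ and tends to infinity
at both ends. Let $b$ be its minimum and $q_1$ the minimizer. This gives
(a) and (b). From (\ref{f}) and $f_0(q_1)=0$,
\[
 D=2\int_0^{q_1}\frac{(q_1-t)^2}{(1-t)^3}\,dt,\qquad
 \eta_0(q_1)=\int_0^{q_1}\frac{q_1-t}{(1-t)^2}\,dt .
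\]
Since $(q_1-t)/(1-t)<q_1$ for $0<t<q_1$, (\ref{key}) follows.

(ii)\ \ The Ising model. Jensen's inequality and the identity
$\sech''=\sech-2\sech^3$ give
\begin{equation}
\label{rho}
 e^{-s}\le\rho(s)\le e^{-s/2},\qquad
 0<-\rho'(s)=e^{-s/2}E\sech^3(\sqrt s\,z)\le e^{-s/2}.
\end{equation}
Hence $\kappa=\int_0^\infty\rho(s)\,ds$ lies in $[1,2]$. Also
$1-\rho(s)=s-s^2+O(s^3)$. For fixed $p\ge4$ this gives the expansion in
(b), uniformly for bounded $b$.

For $b=0$ we have $f_0'(t)\le1-e^{-t}-t<0$ on $(0,1]$. On the other hand,
$f_0(1)\ge1/2+b-\kappa$. So there is a largest $b\in[0,3/2]$ for which
$f_0\le0$ on $[0,1]$, and we choose it. By maximality and the expansion at
the origin, $f_0$ has a positive zero. In particular $b>0$. Since
$f_0'(1)<0$, the point $1$ is not a zero.

Let $q$ be any positive zero and $s=\eta_0'(q)$. The equations
$f_0'(q)=f_0(q)=0$ are
\begin{equation}
\label{zero}
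 1-q=\rho(s),\qquad \eta_0(q)=\int_0^s\rho(r)\,dr-s\rho(s).
\end{equation}
By (\ref{rho}), $s\ge-\log(1-q)\ge q+q^2/2$. Thus $bpq^{p-1}\ge q^2/2$, and
$q^{p-3}\ge1/(3p)$. As $p\to\infty$ we therefore have $q\to1$ and
$s\to\infty$, uniformly over the positive zeros. Then (\ref{zero}) gives
$\eta_0(q)\to\kappa$, that is, $bq^p\to\kappa-1/2\ge1/2$. For large $p$ it
follows that $b\ge1/3$, $s\ge p/3$ and $1-q\le e^{-p/6}\le p^{-2}$.
On $[1-p^{-2},1]$ we have $\eta_0'\ge p/4$ and $\eta_0''\le2p^2$, so
\[
 \frac d{dt}\bigl\{1-\rho(\eta_0'(t))-t\bigr\}\le2p^2e^{-p/8}-1<0 .
\]
Hence, for large $p$, there is only one positive zero $q_1$, and
$f_0''(q_1)<0$. This proves (a) and (b).

It remains to evaluate $D$. Put $s=\eta_0'(q_1)$ and
$\Lambda(m)=\log E\cosh^m(\sqrt s\,z)$. For the measure $\mu(1-m,q_1)$ we
have $\Phi(0,0)=\Lambda(m)/m+(\eta_0'(1)-s)/2$. Differentiating (\ref{pde})
in $m$ and applying It\^o's formula along (\ref{sde}), we also have
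$\partial_m\Phi(0,0)=\frac12\int_0^{q_1}\eta_0''\Gamma\,dt$. Therefore
\[
 f_{\eta_0,\mu(1-m,q_1)}(q_1)
 =2\,\partial_m\frac{\Lambda(m)}m-q_1s+\eta_0(q_1).
\]
This vanishes at $m=1$. One more differentiation gives
\begin{equation}
\label{D1}
 \frac D2=\Lambda''(1)-2\{\Lambda'(1)-\Lambda(1)\}
 =\Lambda''(1)-q_1s+\eta_0(q_1).
\end{equation}
Now $\Lambda''(1)=\Var(\log\cosh Y)$ with $Y\sim N(s,s)$. Write
$\log\cosh y=y-\log2+L(y)$, where $L(y)=\log(1+e^{-2y})$. The density of
$Y$ with respect to $N(0,s)$ is $e^{y-s/2}$, and $e^yL'(y)=-\sech y$.
Gaussian integration by parts thus gives
$\Cov(Y,L(Y))=sE\,L'(Y)=-s\rho(s)$. Substituting
$\Lambda''(1)=s-2s\rho(s)+\Var\,L(Y)$ and $q_1=1-\rho(s)$ into (\ref{D1}),
we obtain
\[
 \frac D2=\eta_0(q_1)-s\rho(s)+\Var\,L(Y).
\]
As $s\to\infty$,
\[
 E\,L(Y)^2\le\frac{e^{-s/2}}{\sqrt{2\pi s}}\int_\R e^yL(y)^2dy,\qquad
 \rho(s)\sim\frac{e^{-s/2}}{\sqrt{2\pi s}}\int_\R\sech y\,dy,
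\]
and both integrals are finite. Hence $\Var\,L(Y)=O(\rho(s))$. As
$p\to\infty$, we conclude that $D/2\to\kappa>0$ and
\[
 q_1\eta_0(q_1)-\frac D2=\rho(s)\{s-O(1)\}.
\]
So (\ref{key}) holds for every sufficiently large even $p$.
\end{proof}

From now on $p$, $b$ and $q_1$ are fixed, and the two models are treated
together. Define
\[
 \xi_\eps(t)=(1+\eps)^2\frac{t^2}2+\bigl(b-2\eps q_1^{2-p}\bigr)t^p,
 \qquad \beta_\eps^2=1+B\eps,
\]
where the constant $B>0$ is chosen in Section \ref{subsec:cold}. A dot
denotes the derivative in $\eps$ at $\eps=0$. Thus
$\dot\xi(q_1)=-q_1^2$. For any smooth family of polynomials $\eta_\eps$
through $\eta_0$, (\ref{fcirc}) and $f_0'(q_1)=0$ give
\begin{equation}
\label{variation}
 \partial_\eps f^\circ_{\eta_\eps}(q_1)\big|_{\eps=0}=\dot\eta(q_1).
\end{equation}

\subsection{Proof of (\ref{hot})}

Let $\eta=\xi_\eps$, let $\mu$ be its Parisi measure, and let
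$q_*=\max\supp\,\mu$. By Proposition \ref{prop:criterion} and Lemma
\ref{lem:f}(i), we have $f^\circ_\eta\ge f_{\eta,\mu}\ge0$ on $\supp\,\mu$.

By (\ref{variation}) and $f_0\le0$, there is a fixed neighborhood of $q_1$
on which $f^\circ_\eta<0$ for all small $\eps>0$. Outside it, Proposition
\ref{prop:base} and (\ref{fcirc}) give
$f^\circ_\eta(t)\le-ct^3+C\eps t^2$, with constants $c,C>0$. Hence
\[
 q_*=O(\eps).
\]
The function $f_{\eta,\mu}'$ vanishes on $\supp\,\mu$. By Proposition
\ref{prop:origin} the origin maximizes $f_{\eta,\mu}$, so
$f''_{\eta,\mu}(0)\le0$. Lemma \ref{lem:f}(ii) now gives
$(1+\eps)\phi(0)\le1$, that is,
\begin{equation}
\label{first}
 \int q\,\mu(dq)\ge\frac\eps{1+\eps}.
\end{equation}

Put $M=\int q^2\mu(dq)$. We claim that the equation
$f'_{\eta,\mu}(q_*)=0$ implies
\begin{equation}
\label{second}
 M\le2\eps q_*-q_*^2+o(\eps^2).
\end{equation}
Note that $\eta'(q_*)=(1+2\eps)q_*+O(\eps^3)$.

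(i)\ \ The spherical model. On $[0,q_*]$ we have
$1-\phi(t)=t+\int(q-t)_+\mu(dq)=O(\eps)$. Therefore
\[
 \eta'(q_*)=\int_0^{q_*}\phi(t)^{-2}dt=q_*+q_*^2+M+O(\eps^3),
\]
which gives (\ref{second}).

(ii)\ \ The Ising model. Since $\alpha=1$ on $[q_*,1]$, the equation is
$q_*=E\tanh^2X_{q_*}$. The drift in (\ref{sde}) is bounded. So for
$t\le q_*$, $X_t$ differs by at most $O(\eps)$ from a centered normal
variable with variance $\eta'(t)$. Uniformly in these $t$,
\[
 E X_t^2=t+o(\eps),\qquad E X_t^4=3t^2+o(\eps^2),\qquad E X_t^6=O(\eps^3).
\]
By It\^o's formula and $xU(t,x)\le x^2$,
\[
 E X_{q_*}^2\le\eta'(q_*)+2\int_0^{q_*}\eta''\alpha\,E X_t^2\,dt
 =(1+2\eps)q_*+q_*^2-M+o(\eps^2).
\]
Here we used $2\int_0^{q_*}t\alpha(t)\,dt=q_*^2-M$. Finally,
$\tanh^2x\le x^2-\frac23x^4+Cx^6$ on $\R$ for some constant $C$. Hence
$q_*\le(1+2\eps)q_*-q_*^2-M+o(\eps^2)$, which is (\ref{second}).

In both models, (\ref{second}) gives $M\le\eps^2+o(\eps^2)$. Together with
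(\ref{first}), this proves (\ref{hot}).

\subsection{Proof of (\ref{cold})}
\label{subsec:cold}

Let $\eta=\e\!\!\relax\eta_\eps=\beta_\eps^2\xi_\eps$, so that
$\dot\eta(q_1)=B\eta_0(q_1)-q_1^2$. Consider the two equations
\begin{equation}
\label{system}
 f'_{\eta,\mu(w,q)}(q)=0,\qquad f_{\eta,\mu(w,q)}(q)=0
\end{equation}
in $(w,q)$. For $\eps=0$ they have the solution $(0,q_1)$. The
$q$-derivatives of the two left-hand sides at this point are
$f_0''(q_1)<0$ and $0$, and the $w$-derivative of the second is $-D<0$.
By the implicit function theorem there is a smooth family of solutions
$(w_\eps,q_\eps)$, and (\ref{variation}) gives $\dot w=\dot\eta(q_1)/D$.
For $\mu(w_\eps,q_\eps)$ we have $\phi(0)=1-w_\eps q_\eps$. Hence
\[
 \frac d{d\eps}\log\bigl\{\eta_\eps''(0)\phi(0)^2\bigr\}\Big|_{\eps=0}
 =B\Bigl(1-\frac{2q_1\eta_0(q_1)}D\Bigr)+2+\frac{2q_1^3}D .
\]
By (\ref{key}), we can fix $B$ so large that this derivative is negative and
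$\dot w>0$. For small $\eps>0$, $\mu(w_\eps,q_\eps)$ is then a probability
measure with $0<w_\eps=O(\eps)$. By Lemma \ref{lem:f}(ii), its function
$f$ satisfies $f''(0)<0$.

We check that $f\le0$. Choose $t_0>0$ with $f_0'''<0$ on $[0,t_0]$, and a
closed interval $V$ centered at $q_1$ on which $f_0''<0$. By the
smoothness stated in Section \ref{subsec:atoms}, the same inequalities hold
for $f$ when $\eps$ is small, with one-sided derivatives at $q_\eps$.
Since $f(0)=f'(0)=0$ and $f''(0)<0$, we get $f\le0$ on $[0,t_0]$. By
(\ref{system}), $f\le0$ on $V$. On the rest of the interval $f_0$ is
bounded above by a negative constant, and
$f\le f^\circ_{\eta_\eps}=f_0+O(\eps)$ uniformly.

Thus $f$ attains its maximum at $0$ and at $q_\eps$. By Proposition
\ref{prop:criterion}, $\mu(w_\eps,q_\eps)$ is the Parisi measure. This
completes the proof of Theorem \ref{thm:counter}.

\subsection{Proof of Theorem \ref{thm:convex}}

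Choose $\hat q\in(0,1)$ such that $\mu_{\beta_1}$ and $\mu_{\beta_2}$ are
supported in $[0,\hat q]$. The set of probability measures on
$[0,\hat q]$ is weakly compact, and $\mathcal Q(\cdot,\beta)$ is continuous
on it. By uniqueness, for $\beta=\beta_1,\beta_2$, the minimizers over the
measures on the grid $\{j\hat q/n:0\le j\le n\}$ converge to $\mu_\beta$
as $n\to\infty$. It is therefore enough to prove (\ref{order}) for the
minimizers on a fixed grid.

On the simplex of weights, the first term of (\ref{CS}) is linear. The
second has the positive definite Hessian $v\mapsto\int v^2\phi^{-3}dt$,
where $v$ is the variation of $\phi$. So the minimizing weights are unique
and locally Lipschitz in $\beta$. It suffices to prove that
\begin{equation}
\label{goal}
 -\frac12\le\frac g\phi\le1\quad\text{on }[0,1),\qquad
 g=\partial_\beta(\beta\phi),
\end{equation}
at each $\beta$ where the weights are differentiable. Indeed,
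(\ref{goal}) says that $-3/2\le\beta\,\partial_\beta\log\phi\le0$.

Fix such a $\beta$, and let $t_0<\dots<t_k$ be the points with positive
weight. On $[t_k,1]$ we shall see that $g=\phi=1-t$. Let $\mathcal S$ be
the space of continuous functions on $[0,t_k]$ that are constant on
$[0,t_0]$ and affine on each $[t_i,t_{i+1}]$. Let $\mathcal S_0$ consist of
those which vanish at $t_k$, extended by zero to $[t_k,1]$. By
(\ref{phi}), $\mathcal S_0$ is exactly the set of variations of $\phi$
produced by signed measures of total mass zero on $\{t_0,\dots,t_k\}$.
A nonnegative weight that vanishes at $\beta$ has derivative zero there.
Hence $\partial_\beta\phi\in\mathcal S_0$. It follows that $g=\phi$ on
$[t_k,1]$, and that $g$ restricted to $[0,t_k]$ belongs to $\mathcal S$.

The positive weights remain positive near $\beta$. So, in a neighborhood of
$\beta$,
\[
 \beta^2\int v\,d\nu=\int\frac v{\phi^2}\,dt\qquad(v\in\mathcal S_0).
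\]
Dividing by $\beta^2$ and differentiating eliminates $\nu$ and gives
\[
 \int_0^{t_k}\frac{vg}{\phi^3}\,dt=0\qquad(v\in\mathcal S_0).
\]
Therefore $g$ minimizes $\int_0^{t_k}g^2\phi^{-3}dt$ over the elements of
$\mathcal S$ with the given value at $t_k$.

Put $x_i=g(t_i)/\phi(t_i)$, so that $x_k=1$. Consider an interval
$[t_i,t_{i+1}]$ of length $\ell$, and write
$\phi_i=\phi(t_i)\ge\phi_{i+1}>0$. Introduce the variable
\[
 r=\frac{t-t_i}\ell\cdot\frac{\phi_{i+1}}{\phi(t)}\in[0,1].
\]
Since $g$ and $\phi$ are affine on the interval,
\begin{equation}
\label{projective}
 \frac g\phi=(1-r)x_i+rx_{i+1},\qquad
 \frac{dt}\phi=\omega(r)\,dr,\qquad
 \omega(r)=\frac\ell{(1-r)\phi_{i+1}+r\phi_i}.
\end{equation}
Let $I_i=\int_0^1(1-r)^2\omega\,dr$ and $J_i=\int_0^1r(1-r)\omega\,dr$.
The function $\omega$ is nonincreasing. The function $(1-r)(1-3r)$ has
integral zero over $[0,1]$ and changes sign once, from positive to
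negative. Thus
\[
 I_i-2J_i=\int_0^1(1-r)(1-3r)\,\omega(r)\,dr\ge0 .
\]

Let $S_i\ge0$ be the minimum of $\int_0^{t_i}v^2\phi^{-3}dt$ over
$v\in\mathcal S$ with $v(t_i)=\phi_i$. Given $x_{i+1}$, the minimality of
$g$ shows that $x_i$ minimizes $(S_i+I_i)x_i^2+2J_ix_ix_{i+1}$. Hence
\[
 x_i=-\frac{J_i}{S_i+I_i}\,x_{i+1},\qquad
 0\le\frac{J_i}{S_i+I_i}\le\frac12 .
\]
Starting from $x_k=1$, we find that all the $x_i$ lie in $[-1/2,1]$. By
(\ref{projective}), this proves (\ref{goal}) and hence (\ref{order}).

By (\ref{phi}), $\int(q-t)_+\mu_\beta(dq)$ is nondecreasing in $\beta$ for
every $t$. This is equivalent to monotonicity in the increasing convex
order. The integral vanishes exactly for $t\ge\max\supp\,\mu_\beta$, which
gives the last assertion.

\subsection{Proof of Theorem \ref{thm:field}}

Pointwise limits of concave functions are concave, so we may assume that
$\alpha$ is a step function. Put $\gamma=\beta^2$. Differentiate
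(\ref{pde}) in $\gamma$ and apply It\^o's formula along (\ref{sde}). By
(\ref{sumrule}), the derivative at the fixed point $x=\beta h$ is
\[
 (\partial_\gamma\Phi)(0,\beta h)
 =\frac12\int_0^1\xi''\,\bigl\{E\,U_x(t,X_t)+\alpha\Gamma\bigr\}\,dt
 =\frac12\Bigl\{\xi'(1)-\int\xi'\Gamma\,d\mu\Bigr\},
\]
as found in \cite{AC16}. Therefore
\begin{equation}
\label{total}
 2\frac d{d\gamma}\Phi(0,\beta h)
 =\xi'(1)-\int\xi'\Gamma\,d\mu+h\,\frac{U(0,\beta h)}\beta .
\end{equation}
We show that the right-hand side is nonincreasing in $\beta$.

For the middle term we use a diffusion form of the comparison in
\cite{AC16}. Put $u_\beta(t,y)=U(t,\beta y)$. By Lemma \ref{lem:pde},
$\beta\,\partial_\beta U+xU_x\ge0$ for $x\ge0$. So $u_\beta(t,y)$ is
nonnegative and nondecreasing in $\beta$ for $y\ge0$. The process
$Y^\beta=X/\beta$ satisfies
\[
 dY^\beta_t=\beta\,\xi''(t)\alpha(t)\,u_\beta(t,Y^\beta_t)\,dt
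 +\sqrt{\xi''(t)}\,dW_t,\qquad Y^\beta_0=h .
\]
Its drift is odd, and is nondecreasing in $\beta$ for $y\ge0$. For
$\beta_1<\beta_2$, Lemma \ref{lem:drift} gives
\[
 E\,u_{\beta_1}(q,Y^{\beta_1}_q)^2
 \le E\,u_{\beta_2}(q,Y^{\beta_1}_q)^2
 \le E\,u_{\beta_2}(q,Y^{\beta_2}_q)^2 .
\]
Thus $\Gamma(q)$ is nondecreasing in $\beta$ for every $q$.

The last term of (\ref{total}) is the contribution of the field. With
$x=\beta h$,
\[
 \frac d{d\beta}\frac{U(0,\beta h)}\beta
 =\frac{\beta\,\partial_\beta U(0,x)+xU_x(0,x)-U(0,x)}{\beta^2}.
\]
By Lemma \ref{lem:pde}, $\partial_\beta U\le0$ for $x\ge0$. The same lemma
shows that $U(0,\cdot)$ is concave on $[0,\infty)$. It vanishes at the
origin, so $xU_x\le U$. The derivative is therefore nonpositive, and
$\Phi(0,\beta h)$ is concave in $\gamma$.

The other terms of $\mathcal P(\mu,\beta)$ are affine in $\gamma$, and a
minimum of concave functions is concave. This completes the proof.

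\begin{thebibliography}{99}

\bibitem{AC15a}
Auffinger, A. and Chen, W.-K. (2015).
On properties of Parisi measures.
\textit{Probab. Theory Related Fields}, \textbf{161}, 817--850.

\bibitem{AC15b}
Auffinger, A. and Chen, W.-K. (2015).
The Parisi formula has a unique minimizer.
\textit{Comm. Math. Phys.}, \textbf{335}, 1429--1444.

\bibitem{AC16}
Auffinger, A. and Chen, W.-K. (2016).
The Legendre structure of the Parisi formula.
\textit{Comm. Math. Phys.}, \textbf{348}, 751--770. arXiv:1510.03414.

\bibitem{Chen13}
Chen, W.-K. (2013).
The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin
spherical models.
\textit{Electron. J. Probab.}, \textbf{18}, no.\ 94.

\bibitem{Chen17}
Chen, W.-K. (2017).
Variational representations for the Parisi functional and the
two-dimensional Guerra--Talagrand bound.
\textit{Ann. Probab.}, \textbf{45}, 3929--3966.

\bibitem{Ciesielski63}
Ciesielski, Z. (1963).
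Properties of the orthonormal Franklin system.
\textit{Studia Math.}, \textbf{23}, 141--157.

\bibitem{CL04}
Crisanti, A. and Leuzzi, L. (2004).
Spherical $2+p$ spin-glass model: an exactly solvable model for glass to
spin-glass transition.
\textit{Phys. Rev. Lett.}, \textbf{93}, 217203.

\bibitem{CS92}
Crisanti, A. and Sommers, H.-J. (1992).
The spherical $p$-spin interaction spin glass model: the statics.
\textit{Z. Phys. B}, \textbf{87}, 341--354.

\bibitem{Guerra03}
Guerra, F. (2003).
Broken replica symmetry bounds in the mean field spin glass model.
\textit{Comm. Math. Phys.}, \textbf{233}, 1--12.

\bibitem{JT17}
Jagannath, A. and Tobasco, I. (2017).
Some properties of the phase diagram for mixed $p$-spin glasses.
\textit{Probab. Theory Related Fields}, \textbf{167}, 615--672.

\bibitem{Panchenko08}
Panchenko, D. (2008).
On differentiability of the Parisi formula.
\textit{Electron. Commun. Probab.}, \textbf{13}, 241--247.

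\bibitem{Panchenko14}
Panchenko, D. (2014).
The Parisi formula for mixed $p$-spin models.
\textit{Ann. Probab.}, \textbf{42}, 946--958.

\bibitem{Pei26}
Pei, Y. R. (2026).
Joint concavity of Gaussian spin glass pressure in the interaction
variances. Preprint, Zenodo 25120695.

\bibitem{Talagrand00}
Talagrand, M. (2000).
Rigorous low-temperature results for the mean field $p$-spins interaction
model.
\textit{Probab. Theory Related Fields}, \textbf{117}, 303--360.

\bibitem{Talagrand06a}
Talagrand, M. (2006).
The Parisi formula.
\textit{Ann. of Math.}, \textbf{163}, 221--263.

\bibitem{Talagrand06b}
Talagrand, M. (2006).
Free energy of the spherical mean field model.
\textit{Probab. Theory Related Fields}, \textbf{134}, 339--382.

\end{thebibliography}

\end{document}
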